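\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem*{thmone}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bK}{\bar K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\title{On Cardinal Gaps without Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

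\begin{abstract}
We give a direct proof of Gitik's lower bound for
$2^\kappa\ge\kappa^{+\delta}$, where $\kappa$ is a strong limit of
countable cofinality, $\cf\delta>\aleph_0$, and the Singular Cardinal
Hypothesis holds below $\kappa$ at cofinality $\cf\delta$. One
diagonalization, applied twice, replaces pcf generators and localization.
We obtain extenders of length $\alpha^{+\delta+1}$ on unboundedly many
$\alpha<\kappa$, the length being computed in the ultrapower. This is less
than the literal form of Gitik's statement, and we explain why the original
argument does not appear to give that form either.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Our subject is the main result of Gitik's paper \cite{Git}, its Theorem~1.
As there, we assume that no inner model has a strong cardinal, and $K$ is
the core model. We prove the result in the following form.

\begin{thmone}
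Let $\kappa$ be a strong limit cardinal with $\cf\kappa=\aleph_0$, and let
$\delta<\kappa$ be a cardinal with $\cf\delta>\aleph_0$. Assume that
$2^\kappa\ge\kappa^{+\delta}$, and that $\pp(\tau)=\tau^+$ for all large
enough singular $\tau<\kappa$ of cofinality $\cf\delta$. Then unboundedly
many $\alpha<\kappa$ satisfy both of the following:
\begin{itemize}
\item[(a)] $o(\alpha)\ge\alpha^{+\delta+1}$ in $K$;
\item[(b)] the sequence of $K$ has a full extender $F$ on $\alpha$ of length
at least $(\alpha^{+\delta+1})^{\Ult(K,F)}$, and
$o(\alpha)\ge\alpha^{+\delta+1}+1$ holds in the initial segment of $K$
ending with $F$.
\end{itemize}
\end{thmone}

The conclusion stated in \cite{Git} is
\[
 o(\alpha)\ge\alpha^{+\delta+1}+1\quad\text{for $\alpha=\kappa$, or for
 unboundedly many $\alpha<\kappa$.}\tag{$*$}
\]
If $\alpha^{+\delta+1}$ is computed at the level of the extender which
supplies the final ``$+1$'', then Theorem~1 gives $(*)$, and shows that the
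alternative $\alpha=\kappa$ can be dropped. If it is computed in the whole of
$K$, which is the literal reading, then \emph{Theorem~1 falls short of $(*)$
by that final ``$+1$'', and we do not prove the literal statement}. As far as
we can see, the argument of \cite{Git} does not prove it either. Section~2
outlines a model in which the last inference of that argument fails under
the literal reading.

The only earlier proof we know is Gitik's. It rests on Shelah's Localization
Theorem, the existence of pcf generators, the identity
$\pcf(\pcf a)=\pcf a$, a computation of $\max\pcf$ above $\kappa$ taken from
\cite[3.24]{Git-Mit}, and the assignment of indiscernibles to extenders below
$\kappa$. None of these is used here. We isolate a counting property of sets
of regular cardinals, called narrowness. The covering lemma produces narrow
sets, in the same way below and above $\kappa$, and a short diagonalization
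draws the required information from them. Regular and singular $\delta$ are
treated together. From pcf theory we keep only the starting point of
\cite{Git}, namely that the regular cardinals between $\kappa$ and
$\kappa^{+\delta}$ are cofinalities of countable ultraproducts.

The plan of collecting these ultraproducts into one set, discarding the part
that belongs to $\kappa^+$, and examining limits of $\delta$-sequences in the
remainder is Gitik's. Dominating a product of successors of singular
cardinals by functions from $K$, along a club of points that no extender
overlaps, is the method of Schindler \cite{Sch1}; see also \cite{Git-Mit} and
\cite{Git-Sch-Sh}. Lemma~\ref{narrow} is a variant of it. Pointwise suprema
over all ultrafilters are a familiar device of Shelah's, and the sets in
Lemma~\ref{chain} stand in for his transitive generators. Golshani \cite{Gol}
recently used related substitutes to reprove Shelah's bounds at
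$\aleph_\omega$.

Section~1 contains the proof, preceded by statements of the results quoted.
Section~2 concerns the literal reading of $(*)$, and Section~3 lists what
remains open. For background on extender sequences see \cite[\S2]{St}.

\section{The Strength of a Cardinal Gap}

For an ultrafilter $D$ on a set $a$ of regular cardinals, $\cf D$ denotes
$\cf(\prod a/D)$. The length of an extender is its natural length, $\ind E$
is its Mitchell--Steel index, and $K|\beta$ is the $\beta$-th level of $K$
without a last extender. An extender on $\alpha$ is full if it measures all
subsets of $\alpha$ in $K$. As in \cite{Git-Mit}, $o(\alpha)$ is the order
type of the set of full extenders on $\alpha$ on the sequence of $K$.

Fix $\kappa$ and $\delta$ as in Theorem~1 and put $\mu=\kappa^{+\delta}$.
Call $\alpha$ \emph{long} if it satisfies (a) and (b).

\begin{theorem}\label{main}
The long cardinals are unbounded in $\kappa$.
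\end{theorem}

\begin{remark}
Since $\pp(\tau)\le\tau^{\cf\tau}$, the assumption on $\pp$ follows from the
Singular Cardinal Hypothesis below $\kappa$ at cofinality $\cf\delta$. So the
hypotheses of both Theorem~1 and Theorem~1.1 of \cite{Git} are covered.
\end{remark}

We quote three groups of results.

\begin{fact}[{\cite[IX 5.9 and II 2.3]{Sh-g}}]\label{shelah}
If $\pp(\kappa)<2^\kappa$, then uncountably many fixed points of the
$\aleph$-function lie between $\kappa$ and $\pp(\kappa)$. Every regular
$\lambda$ with $\kappa<\lambda<\pp(\kappa)$ equals $\cf D_\lambda$ for an
ultrafilter $D_\lambda$ on a countable set $a_\lambda\subseteq\kappa$ of
regular cardinals, where $D_\lambda$ contains no bounded subset of $\kappa$.
\end{fact}

There are no fixed points in $(\kappa,\mu)$. Hence $\pp(\kappa)\ge\mu$, and
we can fix $a_\lambda$ and $D_\lambda$ for every regular
$\lambda\in(\kappa,\mu)$.

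\begin{fact}\label{basic}
\begin{itemize}
\item[(1)] $K$ satisfies GCH, and $(\tau^+)^K=\tau^+$ for every singular
cardinal $\tau$ \textup{(\cite{Mit-Sch}, \cite{Jen-St})}.
\item[(2)] \textup{(\cite[\S2]{St})} Let $(P,E)$ be an active premouse and
$\alpha=\crit E$. Then $E$ has no generators in $(\alpha,\alpha^{+P})$, and a
monotone cofinal map from $\alpha^{+P}$ to $\ind E$ is definable over
$(P,E)$.
\item[(3)] \textup{(Initial segment condition, ibid.)} If moreover $\beta$ is
a limit of generators of $E$ and is below the length of $E$, then
$E\res\beta\in P$. Its trivial completion is on the sequence of $P$, unless
$\beta$ is itself an index on that sequence.
\end{itemize}
\end{fact}

Let $\chi$ be a large regular cardinal. Let $X\prec H_\chi$ have size
$2^\delta$, be closed under $\delta$-sequences, and include
$(\delta+1)\cup\{\kappa,K|\mu^+\}$. Let $\pi:N\to X$ invert the transitive
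collapse, write $\bar x=\pi^{-1}(x)$, and let $\bK$ be the collapse of
$K\cap X$. In the comparison of $K$ with $\bK$ below $\bar\mu$ only $K$
moves. Let $\cE$ be the set of extenders used. For $\nu\in X$ with
$\nu\le\mu$ put
\[
 \cE_\nu=\{E\in\cE\mid\ind E<\bar\nu\},\qquad
 I_\nu=\{\pi(\zeta)\mid\zeta\text{ is a generator of some }E\in\cE_\nu\}.
\]

\begin{fact}[{The covering lemma, \cite[\S\S1.1--1.2]{Git-Mit}; see also
\cite{Mit-Sch-St}}]\label{cover}\leavevmode
\begin{itemize}
\item[(1)] If $E\in\cE$, then $\ind E$ is a cardinal of $\bK$ and
$(\bK|\ind E,E)$ is a premouse.
\item[(2)] Each ordinal lies in $[\crit E,\ind E)$ for only finitely many
$E\in\cE$.
\item[(3)] Let $\nu\in X$ be a cardinal with $|X|<\nu\le\mu$ and
$\sup(X\cap\nu)=\nu$. There are $\rho<\nu$ and a function $h\in K$ such that
every $\xi\in X\cap\nu$ is $h(s)$ for some finite
$s\subseteq\rho\cup(I_\nu\cap(\xi+1))$.
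\end{itemize}
\end{fact}

Clause (2) holds because extenders do not overlap and the iteration is almost
linear (cf.\ \cite{Sch2}). Clause (3) appears in \cite{Git-Mit} as
$X\cap\nu\subseteq h``(\rho\cup I)$, where $h$ is the Skolem function of the
lift by $\pi$ of the last mouse of the iteration. Only generators are needed,
since any other ordinal below the length of an extender is generated by
smaller ones. Only those $\le\bar\xi$ are needed, for the same reason and
because extenders with critical point above $\bar\xi$ fix $\bar\xi$. If the
iteration does not drop, \cite{Git-Mit} covers $X\cap\nu$ by a set in $K$ of
size less than $\nu$, and $h$ enumerates that set.

We begin with the combinatorial part, which is a theorem of ZFC.

\begin{definition}
A set $T$ of regular cardinals is \emph{narrow} if some
$\cF\subseteq\prod T$ is cofinal in the pointwise order and satisfies
$|\{f\res\nu\mid f\in\cF\}|\le\nu^+$ for every infinite cardinal $\nu$.
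\end{definition}

\begin{lemma}\label{chain}
Let $T$ be narrow, and let $a$ be an infinite set of regular cardinals with
$2^{2^{|a|}}<\min a$. There are sets $b_\nu\subseteq a$, increasing with the
infinite cardinal $\nu$, such that for every ultrafilter $D$ on $a$:
\begin{itemize}
\item[(1)] if $\cf D\in T\cap\nu$, then $b_\nu\in D$;
\item[(2)] if $\cf D>\nu^+$, then $b_\nu\notin D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cF$ witness narrowness and put $\eta=2^{2^{|a|}}$. There are $\eta$
ultrafilters on $a$. The product $\prod a$ is closed under pointwise suprema
of $\eta$ functions, so always $\cf D>\eta$. For each $D$ fix
$\langle g^D_\xi\mid\xi<\cf D\rangle$ increasing and cofinal in $\prod a/D$.
For $f\in\cF$ let
\[
 G_{f,\nu}=\sup\{g^D_{f(\cf D)}\mid\cf D\in T\cap\nu\}\in\textstyle\prod a .
\]
For a fixed $\nu$ there are at most $\nu^+$ such functions. As $\nu$ varies,
the set $\{D\mid\cf D\in T\cap\nu\}$ takes at most $\eta$ values. So, given
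$D$, there are fewer than $\cf D$ functions $G_{f,\nu}$ with $\nu^+<\cf D$.
Let $u_D$ be strictly above all of them modulo $D$, and let $u=\sup_Du_D$.

Now choose $\xi_D<\cf D$ with $u\le_Dg^D_{\xi_D}$, and then one $f\in\cF$
with $f(\cf D)\ge\xi_D$ whenever $\cf D\in T$. Put
\[
 b_\nu=\{x\in a\mid u(x)\le G_{f,\nu}(x)\}.
\]
These sets increase with $\nu$. The choice of $f$ gives (1), and the choice
of $u$ gives (2).
\end{proof}

Let $\nu\in X$ with $\nu\le\mu$. Call $\lambda\in X\cap\nu$
\emph{$\nu$-good} if $\lambda=\tau^+$ for a singular cardinal $\tau>|X|$, and
$I_\nu\cap\lambda$ is not cofinal in $X\cap\lambda$.

\begin{lemma}\label{narrow}
Every set $T$ of at most $\delta$ many $\nu$-good cardinals is narrow.
\end{lemma}

\begin{proof}
For $\lambda=\tau^+\in T$ choose $\gamma_\lambda\in X\cap[\tau,\lambda)$ with
$I_\nu\cap\lambda\subseteq\gamma_\lambda$. By \ref{basic}(1),
$(\gamma_\lambda^+)^K=\lambda$. Let $\cH$ be the set of all $H:\mu\to\mu$ in
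$K$ with $|H(\xi)|\le|\xi|+\aleph_0$ for every $\xi$, and let
\[
 \cF=\{\langle H(\gamma_\lambda)\mid\lambda\in T\rangle\mid H\in\cH\}
 \subseteq\textstyle\prod T .
\]
Members of $\cH$ map each uncountable cardinal $\le\mu$ into itself, so GCH
in $K$ gives the required bound on restrictions. Also $\cF\in X$, since $X$
is closed under $\delta$-sequences. By elementarity, $\cF$ is cofinal as soon
as it dominates $X\cap\prod T$. So it suffices to find, by induction on the
initial segments $S$ of $T$, some $H\in\cH$ with
\[
 H(\gamma_\lambda)\ge\sup(X\cap\lambda)\quad\text{for all }\lambda\in S.
\]
The empty case is trivial. If $S$ has a largest element $\lambda$, change the
function for $S\cap\lambda$ at the single point $\gamma_\lambda$. Otherwise
apply \ref{cover}(3) to $\sup S$, obtaining $h$ and an infinite
$\rho<\sup S$. If $\lambda\in S$ and $\gamma_\lambda\ge\rho$, then
$X\cap\lambda\subseteq h``[\gamma_\lambda]^{<\omega}$. So put
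\[
 H(\xi)=\sup\big(h``[\xi]^{<\omega}\cap(\xi^+)^K\big)
 \quad\text{for }\xi\ge\rho,
\]
and below $\rho$ use the function already found for
$\{\lambda\in S\mid\gamma_\lambda<\rho\}$.
\end{proof}

A cardinal which is not good yields the extenders we are looking for.

\begin{lemma}\label{bad}
Suppose that $\tau>|X|$ is singular and that $\lambda=\tau^+\in X\cap\nu$ is
not $\nu$-good. Then there is $E\in\cE_\nu$ such that
\begin{itemize}
\item[(1)] $\crit E<\bar\tau<\ind E$;
\item[(2)] if at least $\delta$ cardinals lie between $\alpha=\pi(\crit E)$
and $\tau$, then $\alpha$ is long.
\end{itemize}
\end{lemma}

\begin{proof}
Critical points of members of $\cE$ are cardinals of $\bK$, and
$\bar\lambda=(\bar\tau^+)^{\bK}$. So any $E\in\cE$ with a generator in
$(\bar\tau,\bar\lambda)$ has $\crit E\le\bar\tau<\ind E$. There are finitely
many such $E$. Hence the generators of a single $E\in\cE_\nu$ are cofinal in
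$\bar\lambda$. By \ref{basic}(2), $\crit E\ne\bar\tau$, which gives (1).

For (2) we cut $E$ down. As $X$ is countably closed, $\bar\lambda$ has
uncountable cofinality in $V$. So cofinally many $\beta<\bar\lambda$ are
suprema of $\omega$ consecutive generators of $E$ above $\bar\tau$. Fix such
a $\beta$. Let $j$ be the ultrapower map of $E$ and let
$Y_\zeta=\{j(f)(s)\mid s\in[\zeta]^{<\omega},\ f\in\bK|\ind E\}$. For
$\zeta>\bar\tau$ the set $Y_\zeta\cap\bar\lambda$ is an ordinal, and it
equals $\zeta$ when $\zeta<\bar\lambda$ is a generator. Hence
$Y_\beta\cap\bar\lambda=\beta$. It follows that
$\bK|\beta\prec\bK|\bar\lambda$, and that the trivial completion $F$ of
$E\res\beta$ has length $\beta=(\bar\tau^+)^{\Ult(\bK,F)}$. It is full, by
\ref{cover}(1).

Since $E\res\beta\in\bK$, the cofinality of $\beta$ in $\bK$ is $\omega$. The
successor cardinals of $\bK|\beta$ are at most $\bar\tau$, so they remain
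regular in $\bK$. By \ref{basic}(2), then, $\beta$ is not an index. By
\ref{basic}(3), $F$ is on the sequence of $\bK$.

Letting $\beta$ vary, we see that the indices of full extenders on
$\bar\alpha$ are cofinal in $\bar\lambda$. By
$\bK|\beta\prec\bK|\bar\lambda$ they are also cofinal in $\beta$, which is
regular in $\bK|\ind F$. Thus $o(\bar\alpha)\ge\bar\tau^+$ holds in $\bK$,
and $o(\bar\alpha)\ge\bar\tau^++1$ holds in the initial segment ending with
$F$. Now apply $\pi$, and note that under the assumption of (2) we have
$\alpha^{+\delta}\le\tau$ in each of the models concerned.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\kappa_0<\kappa$ is above all long cardinals below $\kappa$.
Increase it so that $\kappa_0>2^{2^\delta}$ and the assumption on $\pp$ holds
above $\kappa_0$. Let $a=\bigcup_\lambda a_\lambda\setminus\kappa_0$, so that
$|a|\le\delta$, and regard each $D_\lambda$ as an ultrafilter on $a$. Take
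$X$ as above with $a,\kappa_0\in X$. Then $X$ contains every subset of $a$
and every cardinal in $[\kappa,\mu]$.

\begin{claim}\label{small}
Some $c\subseteq a$ of size less than $\delta$ belongs to $D_\lambda$ for
every regular $\lambda\in(\kappa^+,\mu)$.
\end{claim}

\noindent\emph{Proof.}
By \ref{cover}(2) there is $\kappa_1\in X\cap(\kappa_0,\kappa)$ such that
$\ind E<\bar\kappa_1$ whenever $E\in\cE_\kappa$ and $\crit E<\bar\kappa_0$.
Let
\[
 T=\{\tau^+\mid\kappa_1<\tau<\kappa\text{ and $\tau$ is the supremum of a
 subset of $a$ of order type $\delta$}\}.
\]
Each $\tau^+\in T$ is $\kappa$-good. For otherwise Lemma~\ref{bad} gives
$E\in\cE_\kappa$ with $\ind E>\bar\tau>\bar\kappa_1$ such that $\pi(\crit E)$
is long, and so below $\kappa_0$. This contradicts the choice of $\kappa_1$.
As $|T|\le\delta$, the set $T$ is narrow.

Apply Lemma~\ref{chain} to $T$ and $a$, and put
$c=a\setminus(b_\kappa\cup\kappa_1)$. By \ref{chain}(2), $c\in D_\lambda$ for
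all $\lambda>\kappa^+$.

Suppose that $|c|=\delta$. The supremum $\tau$ of the first $\delta$ elements
of $c$ has cofinality $\cf\delta>\aleph_0$. So $\tau<\kappa$ and
$\tau^+\in T$. Take a cofinal $t\subseteq c\cap\tau$ of order type
$\cf\delta$, and an ultrafilter $D$ on $a$ containing all final segments of
$t$. Then $\tau<\cf D\le\pp(\tau)=\tau^+$. By \ref{chain}(1), $b_\kappa\in D$.
This is absurd, since $t$ is disjoint from $b_\kappa$.
\hfill$\square$ of the claim.

\medskip
The set $c$ is infinite. Let $\sigma=|c|^+\le\delta$, let
$\nu=\kappa^{+\sigma}$, and let $\tau_i=\kappa^{+i}$ for $i<\sigma$.

\begin{claim}\label{club}
There is a club $C\subseteq\sigma$ of limit ordinals such that $\tau_i^+$ is
$\nu$-good for all $i\in C$.
\end{claim}

\noindent\emph{Proof.}
The sequence $\langle\bar\tau_i\mid i<\sigma\rangle$ is continuous and
cofinal in $\bar\nu$. By \ref{cover}(2), for each $i$ the indices of those
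$E\in\cE_\nu$ with $\crit E\le\bar\tau_i$ are bounded below $\bar\nu$. So for
a club of limit ordinals $i$, no $E\in\cE_\nu$ has
$\crit E<\bar\tau_i<\ind E$. Such a $\tau_i$ is singular, and
Lemma~\ref{bad}(1) applies.
\hfill$\square$ of the claim.

\medskip
Thus $\{\tau_i^+\mid i\in C\}$ is narrow. Apply Lemma~\ref{chain} to this set
and to $c$. It gives an increasing sequence
$\langle b'_{\tau_i}\mid i<\sigma\rangle$ of subsets of $c$, which is
eventually constant because $\sigma=|c|^+$. But whenever $k<i\in C$ we have
\[
 b'_{\tau_k}\notin D_{\tau_i^+}\qquad\text{and}\qquad
 b'_{\tau_{i+2}}\in D_{\tau_i^+}.
\]
This contradiction proves the theorem.
\end{proof}

\section{A Related Forcing Construction}

This section explains why Theorem~1 is worded as it is. The construction is
only outlined, and nothing in Section~1 depends on it.

The proof of \cite[Theorem 1.1]{Git} arrives at singular cardinals $\tau_n$
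cofinal in $\kappa$, each a limit of a $\delta$-sequence of regular
cardinals, such that all nonprincipal ultraproducts of the $\tau_n^+$ have
cofinality above $\kappa^+$. From this it obtains an extender spanning
$\delta+1$ regular cardinals, and concludes $(*)$. But these are known to be
cardinals only in the ultrapower by that extender, and $K$ may collapse them.
The following example shows that such $\tau_n$ can exist while the literal
form of $(*)$ fails.

\begin{example}\label{ex}
Assume $V=K$, and suppose that there is a cardinal $\theta>\delta$ with
$o(\theta)\ge\theta^{+\delta+1}+1$. Take the least one, put
$\lambda=\theta^{+\delta+1}$, and let $E$ be an extender on $\theta$ of length
$\lambda$. Its ultrapower includes $H_\lambda$ and is closed under
$\theta$-sequences. Collapse a hull of size $\theta^{++}$ which contains $E$,
includes $\theta^{++}$, and is closed under $\theta^+$-sequences. The image
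of $E$ is a full extender $F$ which, for $\kappa=\theta$, satisfies:
\begin{quote}
$\Ult(K,F)$ is closed under $\kappa$-sequences, the length $\beta$ of $F$ is
$(\kappa^{+\delta+1})^{\Ult(K,F)}$, and $|\beta|=\cf\beta=\kappa^{++}$.
\end{quote}
Since $F\in\Ult(K,E)$, by reflection some $\kappa\in(\delta,\theta)$ also
carries such an $F$.

Force with the extender based Prikry forcing for this $F$ (\cite{Git-Mag},
\cite{Mer}), and let $\langle\rho_n\mid n<\omega\rangle$ be the Prikry
sequence of the normal measure. No bounded subsets of $\kappa$ are added, and
cofinalities above $\kappa$ are preserved. The Prikry sequences of the
coordinates below $\beta$ are increasing and cofinal in
$\prod_n\rho_n^{+\delta+1}$ modulo finite sets. So for
$\tau_n=\rho_n^{+\delta}$ the product $\prod_n\tau_n^+$ has true cofinality
$\kappa^{++}$. Yet by the choice of $\theta$, no $\alpha\in(\delta,\kappa]$
satisfies $o(\alpha)\ge\alpha^{+\delta+1}+1$ in $K$.
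\end{example}

In this model $2^\kappa=\kappa^{++}$. So the example concerns the last
inference in \cite{Git}, and is not a counterexample to the theorem stated
there.

\section{Final Remarks and Questions}

The assumption $\cf\delta>\aleph_0$ and the assumption on $\pp$ were each
used once, in the last paragraph of the proof of Claim~\ref{small}. The core
model entered only through Lemmas~\ref{narrow} and~\ref{bad}.

\begin{question}
Do the hypotheses of Theorem~1 imply $(*)$ with $\alpha^{+\delta+1}$ computed
in the whole of $K$?
\end{question}

We suspect that they do not. The short extender forcings of \cite{Git1}
appear to use an extender only through the types that it realizes, and these
survive a collapse like the one in \ref{ex}. We have not checked this.

\begin{question}
Can $2^\kappa\ge\kappa^{+\delta}$, with GCH below $\kappa$, be forced when
$\kappa$ is the limit of an $\omega$-sequence of cardinals carrying extenders
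like the $F$ of \ref{ex}?
\end{question}

A positive answer would give a negative answer to Question~1.

\end{document}
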